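\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal M}
\newcommand{\mg}{\mathfrak{mg}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the optimal bound for open mancala}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musesti, Paolini and Reale computed, for every $n$, the largest number of
moves that \emph{open mancala} with $n$ seeds can take to become periodic.
We give a short, self-contained proof of their formula. The upper bound rests
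on two inductions about the number of seeds sown at each move, and the lower
bound on three explicit starting positions.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Open mancala}, or open owari, is a one-player model of the African
sowing games. Finitely many \emph{seeds} occupy consecutive \emph{holes} of
an infinite row. At each turn the first occupied hole is emptied, and its
seeds are dropped one by one into the holes that follow it. Up to translation
there are finitely many positions with $n$ seeds, so the game eventually
cycles. Bouchet \cite{Bou} described the cycles, and Musesti, Paolini and
Reale \cite{MPR} found the exact length of the longest path to a cycle.

On weakly decreasing positions the game is \emph{Bulgarian solitaire} in
disguise. The cycles of that game were found by Brandt \cite{Bra}. Its longest
paths were determined for triangular $n$ by Igusa \cite{Igu} and Etienne
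\cite{Eti}, and studied for general $n$ by Griggs and Ho \cite{GrHo}.

Our purpose is a simpler proof of the theorem of \cite{MPR}, for all $n$. The
original proof follows whole configurations forward in time. It grades them by
$s$-monotonicity, shows in five cases that a move respects the grading,
singles out canonical configurations by the order in which their gaps will be
filled, and optimizes over two stages of the evolution. We record only the
number of seeds sown at each move, and read this sequence backward from the
move that enters the cycle.

Two ingredients come from earlier work. The sequence itself is the analogue
of the sequence of numbers of piles used in \cite{Bra,GrHo}. The descent in
Lemma~\ref{lem:rise} adapts an argument of Griggs and Ho, in which a pattern
$x-1,x,\dots,x,x+1$ is traced back to a shorter one; its forward counterpart
in \cite{MPR} is the growth of $s$-monotonicity. What we add is a counter
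$N(t)$ that ties this descent to the elapsed time, a direct analysis of the
move that enters the cycle, and simpler extremal positions.

Section~\ref{sec:notations} fixes the notation and the formula to be proved.
Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:trails}
contains the two inductions, and Section~\ref{sec:upper} derives the upper
bound from them. Section~\ref{sec:bulgarian} returns briefly to Bulgarian
solitaire.

\section{Notations and setting}\label{sec:notations}

We write $T_k=k(k+1)/2$ and $x^+=\max\{x,0\}$. Finite sequences are padded
with zeros, and are added and compared entry by entry. We often write them as
words, so that $1^3\,2\,1$ stands for $(1,1,1,2,1,0,\dots)$.

\begin{definition}[Configurations and moves]
A \emph{configuration} of \emph{length} $\ell$ and \emph{mass} $n$ is a
sequence $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of positive integers with
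sum $n$. The configurations of mass $n$ form the set $\Lambda_n$. A
\emph{move} is the map $\M:\Lambda_n\to\Lambda_n$ given by
\[
\M(\lambda)_i=
\begin{cases}
\lambda_{i+1}+1&\text{if } i\le\lambda_1,\\
\lambda_{i+1}&\text{if } i>\lambda_1.
\end{cases}
\]
\end{definition}

\begin{definition}[Depth]
The \emph{depth} of $\lambda$ is the least $d\ge0$ for which $\M^d(\lambda)$
is periodic under $\M$. The largest depth in $\Lambda_n$ is denoted by $D(n)$.
\end{definition}

For $n\le2$ every configuration is periodic. From now on
\[
n=T_k+r,\qquad k\ge2,\qquad 0\le r\le k.
\]
The value of $D(n)$ found in \cite{MPR} is
\begin{equation}\label{eq:formula}
D^*(n)=T_{k-1}+
\begin{cases}
k(k-r-1)&\text{if } r<k/2,\\
kr&\text{if } r=k/2,\\
(k+2)(r-1)&\text{if } r>k/2.
\end{cases}
\end{equation}
Put $m=\lfloor k/2\rfloor$. We have $k-r-1\ge m$ exactly when $r<k/2$.
Moreover $(k+2)(r-1)$ is less than $km$ when $r\le m$, and greater than $km$
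when $r>m$. Hence
\begin{equation}\label{eq:max}
D^*(n)=T_{k-1}+\max\bigl\{k(k-r-1),\ k\lfloor k/2\rfloor,\ (k+2)(r-1)\bigr\}.
\end{equation}

\begin{definition}[Marching group]
The \emph{marching group} of order $m$ is $\mg^m=(m,m-1,\dots,1)$, that is,
$\mg^m_i=(m+1-i)^+$.
\end{definition}

If $\eps\in\{0,1\}^{m+1}$, the definition of a move gives
\begin{equation}\label{eq:rotation}
\M(\mg^m+\eps)=\mg^m+(\eps_2,\dots,\eps_{m+1},\eps_1).
\end{equation}
In particular $\mg^m$ is fixed. This also proves the ``if'' part of the
following known result. We prove the other part at the end of
Section~\ref{sec:trails}, a section that does not rely on it.

\begin{theorem}[Bouchet \cite{Bou}]\label{thm:periodic}
A configuration in $\Lambda_n$ is periodic if and only if it equals
$\mg^k+\eps$ for some $\eps\in\{0,1\}^{k+1}$, necessarily with exactly $r$
ones.
\end{theorem}

\subsection{The sowing sequence}

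Fix a starting configuration $\lambda$ of length $\ell$. We keep the original
numbering of the holes throughout the game, so that move $t$ empties hole $t$.

\begin{definition}[Sowing sequence]
For $t\ge1$ let $a_t=\M^{t-1}(\lambda)_1$ be the number of seeds sown at move
$t$, and let $e_t=t+a_t$ be the hole where this sowing ends. We set
$a_0=e_0=0$. Move $s$ \emph{reaches} hole $y$ if $s<y\le e_s$.
\end{definition}

A hole gains one seed from each move that reaches it. Thus
\begin{equation}\label{eq:content}
\M^t(\lambda)_i=\lambda_{t+i}+\#\{1\le s\le t:\ e_s\ge t+i\},
\end{equation}
and in particular
\begin{equation}\label{eq:recurrence}
a_y=\lambda_y+\#\{1\le s<y:\ e_s\ge y\}.
\end{equation}

\section{Lower bound}\label{sec:lower}

As in \cite{MPR}, we let a long row of single seeds produce a marching group
with a surplus that is absorbed slowly. There the surplus is distributed along
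the row and has to be tracked through the evolution. We place it after the
row, where it stays untouched until it is needed.

\subsection{Adding a surplus to a marching group}

\begin{lemma}\label{lem:ones}
For $m\ge1$ and any configuration $\eps$, the concatenation $1^{T_m}\eps$
becomes $\mg^m+\eps$ after $T_m$ moves.
\end{lemma}

\begin{proof}
Seeds that start beyond hole $T_m$ play no part in the first $T_m$ moves, so
it is enough to show that $\M^{T_m}(1^{T_m})=\mg^m$. This is clear for $m=1$.
For $m>1$, by induction, $T_{m-1}$ moves turn $1^{T_m}=1^{T_{m-1}}1^m$ into
$\mg^{m-1}+1^m=\mg^m$, which is fixed.
\end{proof}

\begin{lemma}\label{lem:round}
Start from $\mg^m+\eps$, where $\eps$ is a configuration of length at most
$m$. Then $a_i=m+\eps_i$ for $1\le i\le m+1$, and these $m+1$ moves produce
$\mg^m+\eps'$, where
\[
\eps'_j=\#\{i:\ i\le j<i+\eps_i\}.
\]
\end{lemma}

\begin{proof}
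Let $i\le m+1$. By induction every move before move $i$ sows at least $m$
seeds, and so reaches hole $i$. Hence $a_i=(m+1-i)+\eps_i+(i-1)=m+\eps_i$.
For $j\ge1$, hole $m+1+j$ starts empty, and move $i\le m+1$ reaches it if and
only if $i+\eps_i>j$. This holds for all the $(m+1-j)^+$ indices $i>j$, and
for $\eps'_j$ indices $i\le j$.
\end{proof}

We call these $m+1$ moves a \emph{round}. In a round, each entry $2$ of the
surplus $\eps$ passes a seed to the next position, and each entry $3$ passes a
seed to each of the next two positions.

\subsection{Three slow configurations}

\begin{theorem}[Lower bound]\label{thm:lower}
The following configuration has mass $n$ and depth at least $D^*(n)$:
\[
\lambda=
\begin{cases}
1^{T_{k-1}}\,2^{r+1}\,1^{k-r-2}&\text{if } r<k/2,\\
1^{T_{k-1}}\,3\,2^{r-1}\,1^{r-1}&\text{if } r=k/2,\\
1^{T_k}\,2\,1^{r-2}&\text{if } r>k/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
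Since $k\ge2$, the exponents are nonnegative, and in each case the entries add
up to $T_k+r$. We apply Lemma~\ref{lem:ones} once and then
Lemma~\ref{lem:round} repeatedly. By Theorem~\ref{thm:periodic}, a
configuration of mass $n$ is not periodic if its first entry is less than $k$
or its length exceeds $k+1$.

\textbf{Case $r<k/2$.} After $T_{k-1}$ moves and $j$ rounds of $k$ moves we
have
\[
\mg^{k-1}+1^j\,2^{r+1}\,1^{k-r-2-j}\qquad(0\le j\le k-r-2).
\]
The last of these surpluses still has length $k-1$, so the final move of round
$k-r-1$ sows only $k-1$ seeds. The configuration just before that move is not
periodic, and the depth is at least $T_{k-1}+k(k-r-1)$.

\textbf{Case $r=k/2$.} In each round the block of entries greater than $1$
advances by one position, and the entry $3$ by two. After $T_{k-1}$ moves and
$j$ rounds we have
\[
\mg^{k-1}+1^j\,2^j\,3\,2^{r-1-j}\,1^{r-1-j}\qquad(0\le j\le r-1).
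\]
These surpluses have length $k-1$, so the final move of round $r$ sows $k-1$
seeds. As before, the depth is at least $T_{k-1}+kr$.

\textbf{Case $r>k/2$.} After $T_k$ moves and $j$ rounds of $k+1$ moves we have
\[
\mg^k+1^j\,2\,1^{r-2-j}\qquad(0\le j\le r-2).
\]
Move $r-1$ of round $r-1$ sows $k+2$ seeds, and so leaves a configuration that
is not periodic. The depth is at least
$T_k+(k+1)(r-2)+r=T_{k-1}+(k+2)(r-1)$.
\end{proof}

\section{Trails and rises}\label{sec:trails}

In this section $\lambda$ is an arbitrary configuration of length $\ell$. For
$t\ge1$ let $p(t)$ be the largest $s\ge0$ with $e_s<t$. Then $p(t)<t$, and $p$
is nondecreasing. Every move strictly between $p(t)$ and $t$ reaches hole $t$,
while move $p(t)$ does not. Therefore
\begin{equation}\label{eq:parent}
a_{p(t)}\le t-p(t)-1\le a_t .
\end{equation}

\begin{definition}[Tight holes and trails]
A hole $t\ge1$ is \emph{tight} if $a_t=t-p(t)-1$. By \eqref{eq:recurrence},
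this means that $t>\ell$ and that no move $s\le p(t)$ reaches $t$. The
\emph{trail} of $t\ge0$ is the decreasing sequence
$t,p(t),p(p(t)),\dots,0$. We denote by $N(t)$ the number of tight holes on it.
\end{definition}

By \eqref{eq:parent}, the value of $a$ never increases as we follow a trail.

\begin{definition}[Rise]
A \emph{rise} is a pair $(u,v)$ with $0\le u<v$ and $a_v\ge a_u+2$. Its
\emph{width} is $v-u$.
\end{definition}

For instance, the configuration \texttt{1 1 1 2 1}, of depth $9$, gives
\[
\begin{array}{c|cccccccccc}
t&1&2&3&4&5&6&7&8&9&10\\ \hline
a_t&1&2&2&4&3&2&3&4&2&3\\
e_t&2&4&5&8&8&8&10&12&11&13
\end{array}
\]
The trail of $9$ is $9,6,3,1,0$, and its tight holes are $9$ and $6$. The
pairs $(3,4)$ and $(6,8)$ are rises.

The first lemma bounds time in terms of $N$. The second bounds $N$ by the
width of any later rise.

\begin{lemma}\label{lem:time}
If $a_t\le x$, then $t\le T_x+(x+1)N(t)$.
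\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $w=p(t)$. If $t$ is
tight, then $t-w\le x+1$, $a_w\le x$ and $N(w)=N(t)-1$, so
\[
t\le(x+1)+T_x+(x+1)(N(t)-1)=T_x+(x+1)N(t).
\]
Otherwise \eqref{eq:parent} gives $t-w\le x$ and $a_w\le x-1$. Since
$N(w)=N(t)$, we get $t\le x+T_{x-1}+xN(t)=T_x+xN(t)$.
\end{proof}

\begin{lemma}\label{lem:rise}
If $(u,v)$ is a rise and $t\le u$, then $N(t)<v-u$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t\le\ell$, then $N(t)=0$. Let $t>\ell$, and put
$h=v-u$. For $y>\ell$, formula \eqref{eq:recurrence} reads
$a_y=y-1-\#\{s\ge1:e_s<y\}$. Taking $y=u$ and $y=v$ we find
\[
\#\{s\ge1:\ u\le e_s<v\}=h-(a_v-a_u)\le h-2 .
\]
Let $u'=p(u)$. The $h-1$ moves $s=u'+1,\dots,u'+h-1$ all have $e_s\ge u$, so
one of them, say $v'$, has $e_{v'}\ge v$. By \eqref{eq:parent},
\[
a_{v'}\ge v-(u'+h-1)=u-u'+1\ge a_{u'}+2 .
\]
Thus $(u',v')$ is a rise of width at most $h-1$. Since $p(t)\le u'$, induction
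gives $N(p(t))<h-1$, and so $N(t)<h$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:periodic}]
Let $\lambda\in\Lambda_n$ be periodic, so that $(a_t)_{t\ge1}$ is periodic.
Lemma~\ref{lem:time} with $x=n$ shows that $N(t)\to\infty$. If two terms of
the sequence differed by $2$ or more, there would be arbitrarily late rises of
one fixed width, contrary to Lemma~\ref{lem:rise}. So there is $m$ with
$a_t\in\{m,m+1\}$ for all $t\ge1$. Taking for $t$ a large multiple of the
period in \eqref{eq:content}, we obtain
\[
(m+1-i)^+\le\lambda_i\le(m+2-i)^+,
\]
that is, $\mg^m\le\lambda\le\mg^{m+1}$. Comparing masses, either $m=k$ or
$\lambda=\mg^{m+1}=\mg^k$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Fix $\lambda\in\Lambda_n$. We shall see that the move entering the cycle
either sows fewer than $k$ seeds, or sows $k$ seeds and leaves a configuration
of length $k+1$. We treat the two possibilities in turn.

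\subsection{Moves that sow fewer than \texorpdfstring{$k$}{k} seeds}

The count of seeds in the next proof is a simplified form of the plateau count
in \cite[Section~5]{MPR}.

\begin{proposition}\label{prop:small}
If $a_t\le k-1$, then
$t\le T_{k-1}+k\max\{k-r-1,\lfloor k/2\rfloor\}$.
\end{proposition}

\begin{proof}
Let $c=N(t)$. By Lemma~\ref{lem:time}, it suffices to show that $2c\ge k+1$
implies $c\le k-r-1$. Let $y$ be the first tight hole on the trail of $t$, and
put $x=a_y$ and $w=p(y)$. Then
\[
y=w+x+1,\qquad a_w\le x\le k-1\le 2c-2,\qquad N(w)=c-1 .
\]
By Lemma~\ref{lem:rise}, every rise $(u,v)$ with $u\ge w$ has width at least
$c$. Using this with $u=w$, and then with $u=w+c-1$, we get
\[
a_{w+i}\le k\quad(0\le i\le c-1),\qquad
a_{w+i}\le k+1\quad(c\le i\le 2c-2).
\]
Just before move $y$, all $n$ seeds lie in holes $y,y+1,\dots$. Since $y$ is
tight, these holes were empty after $w$ moves. For $1\le i\le x$, move $w+i$
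put $e_{w+i}-y+1=a_{w+i}-(x-i)$ seeds in them. Hence
\[
T_k+r=\sum_{i=1}^{x}\bigl(a_{w+i}-(x-i)\bigr)
\le\sum_{j=0}^{x-1}(k-j)+(x-c+1)^+
\le T_k-1+(k-c)^+ .
\]
It follows that $k-c\ge r+1$.
\end{proof}

\subsection{Entering the cycle with \texorpdfstring{$k$}{k} seeds}

\begin{proposition}\label{prop:large}
Let $d>\ell$. Suppose that $a_d=k$ and that $\M^d(\lambda)$ is periodic of
length $k+1$. Then $d\le T_{k-1}+(k+2)(r-1)$.
\end{proposition}

\begin{proof}
Write $\M^d(\lambda)=\mg^k+\eps$ as in Theorem~\ref{thm:periodic}. Hole
$d+k+1$ was empty at the start and is occupied after $d$ moves, while
$e_d=d+k$. So some move $v<d$ has $e_v\ge d+k+1$, and then $a_v\ge k+2$. Let
$u$ be the largest index below $v$ with $a_u\le a_v-2$; it exists because
$a_0=0$. Then $(u,v)$ is a rise, of width $h=v-u$, and
\begin{equation}\label{eq:high}
a_s\ge a_v-1\ge k+1\qquad(u<s\le v).
\end{equation}

\textbf{Step 1: $h\le r-1$.} Consider the list of $h+1$ distinct moves
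\[
v,\quad d,\quad v-1,\quad v-2,\quad\dots,\quad u+1 .
\]
Its $j$-th member $s$ has $e_s\ge d+k+2-j$. This is clear for $j\le2$, and for
the other members \eqref{eq:high} gives $e_{v-i}\ge e_v-i-1\ge d+k-i$. So for
$1\le j\le\min\{h+1,k+1\}$, the first $j$ members all reach hole $d+k+2-j$.
Since $\mg^k_{k+2-j}=j-1$, this forces $\eps_{k+2-j}=1$. But $\eps$ has only
$r\le k$ ones, so $h+1\le r$.

\textbf{Step 2: the bound on $d$.} Among the $r+1$ indices
$i=k+1-r,\dots,k+1$, choose one with $\eps_i=0$, and put $t=d+i$. Then
$v<t\le e_v$, and $a_t=k$ by \eqref{eq:rotation}.

Let $y$ be the last hole greater than $v$ on the trail of $t$. Since
$a_{p(y)}\le k$, inequality \eqref{eq:high} shows that $p(y)\le u$. Hence
$N(p(y))\le h-1$ by Lemma~\ref{lem:rise}. Any hole $z$ that precedes $y$ on
the trail satisfies $v<p(z)<z\le e_v$, so it is reached by move $v$ and is not
tight. Therefore $N(t)\le h\le r-1$, and Lemma~\ref{lem:time} gives
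\[
d+k+1-r\le t\le T_k+(k+1)(r-1).
\]
This rearranges to $d\le T_{k-1}+(k+2)(r-1)$.
\end{proof}

\subsection{The optimal bound}

\begin{theorem}[Musesti, Paolini and Reale \cite{MPR}]\label{thm:main}
If $n=T_k+r$ with $k\ge2$ and $0\le r\le k$, then $D(n)=D^*(n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lower}, only $D(n)\le D^*(n)$ remains to be shown. Let
$\lambda\in\Lambda_n$ have depth $d\ge1$, and write
$\mu=\M^d(\lambda)=\mg^k+\eps$. The length of $\mu$ is $k+\eps_{k+1}$, so
$a_d\le k+\eps_{k+1}$.

By \eqref{eq:rotation}, $\mu$ has a periodic preimage with first entry
$k+\eps_{k+1}$. A configuration is determined by its first entry and its image
under $\M$, and $\M^{d-1}(\lambda)$ is not periodic. Hence
$a_d<k+\eps_{k+1}$. In particular $a_d\le k$.

If $d\le\ell$, then $N(d)=0$, and Lemma~\ref{lem:time} gives
$d\le T_k\le T_{k-1}+k\lfloor k/2\rfloor$. If $a_d\le k-1$, we apply
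Proposition~\ref{prop:small}. In the remaining case $d>\ell$, $a_d=k$ and
$\eps_{k+1}=1$, so Proposition~\ref{prop:large} applies. Each time
$d\le D^*(n)$ by \eqref{eq:max}.
\end{proof}

The \emph{diameter} of $\Lambda_n$ is defined in \cite{MPR} as the largest
value of depth plus eventual period minus one. It can be read off the same
examples.

\begin{corollary}
The diameter of $\Lambda_n$ is $D^*(n)$ if $r=0$, and $D^*(n)+k$ if
$1\le r\le k$.
\end{corollary}

\begin{proof}
By \eqref{eq:rotation}, all periods equal $1$ if $r=0$, and they always divide
$k+1$. Let $r\ge1$. Completing the last round in the three cases of
Theorem~\ref{thm:lower} gives $\mg^k+\eps$, with $\eps$ equal to
\[
0^{k-r-1}\,1^r\,0\,0,\qquad 0^r\,1^{r-1}\,0\,1,\qquad 1^r\,0^{k+1-r},
\]
respectively. Each has period $k+1$ under rotation: the first and the third
have a single block of ones, and for the second $\gcd(r,k+1)=1$.
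\end{proof}

\section{Comparison with Bulgarian solitaire}\label{sec:bulgarian}

In Bulgarian solitaire a move takes one card from every pile and forms a new
pile with them. If $\lambda_i$ counts the piles with at least $i$ cards, this
move is $\M$. Then $a_t$ is the size of the pile formed at move $t$, and $e_t$
is the move at which that pile disappears. This is the setting in which Griggs
and Ho \cite{GrHo} used the descent behind Lemma~\ref{lem:rise}.

None of the configurations in Theorem~\ref{thm:lower} is weakly decreasing,
so none of them is a position of Bulgarian solitaire. For that game
Theorem~\ref{thm:main} gives only an upper bound, and we make no claim about
the exact value conjectured in \cite{GrHo}.

\begin{thebibliography}{9}

\bibitem{Bou}
A.~Bouchet, \emph{Owari I. Marching groups and periodical queues},
manuscript, 2005.

\bibitem{Bra}
J.~Brandt, \emph{Cycles of partitions},
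Proc. Amer. Math. Soc. \textbf{85} (1982), 483--486.

\bibitem{Eti}
G.~Etienne, \emph{Tableaux de Young et solitaire bulgare},
J. Combin. Theory Ser. A \textbf{58} (1991), 181--197.

\bibitem{GrHo}
J.~R. Griggs and C.-C. Ho, \emph{The cycling of partitions and compositions
under repeated shifts}, Adv. in Appl. Math. \textbf{21} (1998), 205--227.

\bibitem{Igu}
K.~Igusa, \emph{Solution of the Bulgarian solitaire conjecture},
Math. Mag. \textbf{58} (1985), 259--271.

\bibitem{MPR}
A.~Musesti, M.~Paolini and C.~Reale, \emph{An optimal bound on the number of
moves for open mancala}, Discrete Math. \textbf{338} (2015), 1827--1844;
arXiv:1310.8088.

\end{thebibliography}

\end{document}
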